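\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bp}{\bar\partial}
\newcommand{\vps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Mean curvature positivity and convex separation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} Li, Zhang and Zhang proved that a holomorphic vector bundle over a compact Gauduchon manifold carries a metric of positive mean curvature exactly when its minimal slope is positive. We give a short proof in which no nonlinear differential equation is solved. The Hahn-Banach theorem produces a bounded nonnegative endomorphism, and its image is the subsheaf which obstructs the metric. We also give short proofs of their theorems on $L^p$-approximate critical Hermitian structures and on rational connectedness.

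\medskip

{\bf AMS Mathematics Subject Classification.} 53C07, 32L05, 14M22

{\bf Keywords and phrases.} Mean curvature, Gauduchon metric, Harder-Narasimhan filtration, Hahn-Banach theorem, rational curves

\section{Introduction}

The mean curvature of a Hermitian holomorphic vector bundle bounds the slopes of its subsheaves and quotient sheaves. Li, Zhang and Zhang (\cite{LZZ}) showed that these bounds become sharp when the metric is allowed to vary. The purpose of this paper is to derive their theorem from an elementary convexity property of the mean curvature.

Throughout, $M$ is a compact connected complex manifold of dimension $n$, and $E$ is a holomorphic vector bundle of rank $r$ over $M$.

\begin{defn}
For Hermitian metrics $\omega$ on $M$ and $H$ on $E$, the mean curvature is the $H$-selfadjoint endomorphism $R_H=\sqrt{-1}\Lambda_\omega F_H$, where $F_H$ is the Chern curvature. Its largest and smallest eigenvalues are denoted by $\lambda_U(H)$ and $\lambda_L(H)$, and their averages over $(M,\omega)$ by $\lambda_{mU}(H)$ and $\lambda_{mL}(H)$.
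\end{defn}

Each conformal class of Hermitian metrics on $M$ contains a Gauduchon metric, i.e. a metric with $\partial\bp\omega^{n-1}=0$ (\cite{Gau}). For such an $\omega$ and a coherent sheaf $\mathcal F$ of positive rank, put
\[
\deg_\omega\mathcal F=\int_Mc_1(\det\mathcal F)\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad
\mu_\omega(\mathcal F)=\frac{\deg_\omega\mathcal F}{\rank\mathcal F},\qquad
c=\frac{2\pi}{\Vol(M,\omega)}.
\]
Let $\mu_U(E,\omega)$ be the supremum of the slopes of subsheaves of $E$, and let $\mu_L(E,\omega)=-\mu_U(E^*,\omega)$ be the infimum of the slopes of quotient sheaves. The central result of \cite{LZZ} is the following correspondence.

\begin{thm}[{\cite[Theorem 1.4]{LZZ}}]\label{main}
Let $\tilde\omega$ be a Hermitian metric on $M$, and $\omega$ a Gauduchon metric in its conformal class. Then $E$ has a Hermitian metric of positive (resp. negative) $\tilde\omega$-mean curvature if and only if $\mu_L(E,\omega)>0$ (resp. $\mu_U(E,\omega)<0$).
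\end{thm}

We prove it in its quantitative form.

\begin{thm}[{\cite[Theorem 1.5]{LZZ}}]\label{slope}
If $\omega$ is Gauduchon, then
\begin{align*}
c\,\mu_U(E,\omega)&=\inf\{t\mid R_H\le t\Id \text{ for some Hermitian metric } H\},\\
c\,\mu_L(E,\omega)&=\sup\{t\mid R_H\ge t\Id \text{ for some Hermitian metric } H\}.
\end{align*}
\end{thm}

The earlier proofs solve a family of nonlinear systems and then analyze how the solutions degenerate. In \cite{LZZ} the system is the perturbed equation of Uhlenbeck and Yau (\cite{UY,LY}),
\begin{equation}\label{eq}
R_{H_\vps}=\lambda\Id-\vps\log(K^{-1}H_\vps),\qquad\lambda=c\,\mu_\omega(E),
\end{equation}
where $K$ is a background metric. Simpson's method (\cite{Sim}) is used there to recover the whole Harder-Narasimhan filtration as $\vps\to0$. Chen, Li, Zhang and Zhang (\cite{CLZZ}) transferred this result to the Hermitian-Yang-Mills flow. The most direct proof we know is due to Wang, Yang and Yau (\cite[Theorem 1.1]{WYY}). They solve a twisted Hermitian-Einstein equation by means of a comparison principle, a priori estimates and the implicit function theorem. They then extract a single sheaf from solutions which blow up.

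Our proof needs neither an existence theorem nor a blow-up analysis. As in \cite{WYY}, we regard the mean curvature as the Hermitian form $H(R_H\,\cdot\,,\cdot)$. This form is a convex function of $H$. So if $t$ lies below the infimum in Theorem \ref{slope}, the Hahn-Banach theorem gives a nonzero endomorphism $P\ge0$ with
\begin{equation}\label{idea}
\int_M\tr\big(P\,K^{-1}H\,(R_H-t\Id)\big)\frac{\omega^n}{n!}\ge0\qquad\text{for all }H.
\end{equation}
The key point is that we can separate in $L^1$, which makes $P$ a bounded section and not just a measure. Substituting $K^{-1}H=(P+\delta)^{-1}$ and letting $\delta\to0$ turns (\ref{idea}) into the inequality $c\,\mu_\omega(\operatorname{Im}P)\ge t$. The one deep result which we quote, as all the proofs above do, is Uhlenbeck-Yau's local regularity theorem for weakly holomorphic subbundles.

Separation arguments in complex geometry go back to Sullivan, Harvey-Lawson and Lamari (\cite{Sul,HL,Lam}). Du and Xie (\cite{DX}) recently used one to characterize Griffiths positivity by the absence of a positive measure obstruction. Inequality (\ref{idea}), and its use to gain a derivative of $P$, are modelled on the scalar variational theory of Donsker and Varadhan (\cite{DV1,DV2}). Our approximate projections $P(P+\delta)^{-1}$ play the role of the small powers of an endomorphism in \cite{UY}.

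In \cite{LZZ}, Theorem \ref{slope} is deduced from a convergence theorem for (\ref{eq}). We reverse this implication. By \cite{Bru}, $E$ has a unique filtration $0=\mathcal E_0\subset\cdots\subset\mathcal E_l=E$ whose quotients are torsion-free and semistable with strictly decreasing slopes. This is the Harder-Narasimhan filtration, and $\mu_\omega(\mathcal E_1)=\mu_U(E,\omega)$. Writing $\Pi^K_{\mathcal S}$ for the $K$-orthogonal projection onto a subsheaf $\mathcal S$, set
\[
\Phi^{HN}_\omega(E,K)=\sum_{\alpha=1}^l\mu_\omega(\mathcal E_\alpha/\mathcal E_{\alpha-1})\big(\Pi^K_{\mathcal E_\alpha}-\Pi^K_{\mathcal E_{\alpha-1}}\big).
\]

\begin{thm}[{\cite[Theorem 1.3]{LZZ}}]\label{Lp}
Let $\omega$ be Gauduchon, let $K$ be any Hermitian metric on $E$, and let $H_\vps$ solve (\ref{eq}) for $\vps>0$. Then, for every $0<p<\infty$,
\[
\lim_{\vps\to0}\big\|R_{H_\vps}-c\,\Phi^{HN}_\omega(E,K)\big\|_{L^p(K)}=0.
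\]
In particular, $\lambda_{mU}(H_\vps)\to c\,\mu_U(E,\omega)$ and $\lambda_{mL}(H_\vps)\to c\,\mu_L(E,\omega)$.
\end{thm}

Finally we treat the geometric application given in \cite{LZZ}.

\begin{thm}[{\cite[Theorem 1.7]{LZZ}}]\label{RC}
Suppose that $M$ is K\"ahler. Then $M$ is projective and rationally connected if and only if $\sqrt{-1}\Lambda_\omega F_H>0$ for some Hermitian metrics $\omega$ on $M$ and $H$ on $T^{1,0}M$.
\end{thm}

The ``if'' part is due to Yang (\cite{Yang}). For the converse, \cite{LZZ} combines Theorem \ref{main} with the duality between the pseudoeffective and movable cones. Qing, Sun and Zhou (\cite{QSZ}) have since obtained the stronger property of uniform RC-positivity, from the local deformations of an embedded very free curve and a conformal change. We follow their starting point, and observe that for the mean curvature it suffices to average the curves and solve one Poisson equation.

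Theorems \ref{main} and \ref{slope} are proved in Section 2, which does not depend on the later sections. Sections 3 and 4 contain the proofs of Theorems \ref{Lp} and \ref{RC}.

\section{The existence of metrics with negative mean curvature}

Let $\omega$ be Gauduchon. Functions are integrated against $\omega^n/n!$, the $L^2$-norm is written $\|\cdot\|$, and a real number also denotes the corresponding multiple of $\Id$. The proof has three steps. We construct $P$, show that it lies in the Sobolev space $L^2_1$, and estimate the degree of its image.

We use two standard facts about subsheaves. The first is the Chern-Weil formula (\cite{Kob,Bru}): for a saturated subsheaf $\mathcal S\subset E$ and any metric $H$,
\begin{equation}\label{CW}
2\pi\deg_\omega\mathcal S=\int_M\big(\tr(\Pi^H_{\mathcal S}R_H)-|\bp\Pi^H_{\mathcal S}|_H^2\big).
\end{equation}
Since saturation does not lower the degree, it gives
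\begin{equation}\label{easy}
c\,\mu_U(E,\omega)\le\lambda_{mU}(H).
\end{equation}
The second fact is local, and so does not require $\omega$ to be K\"ahler.

\begin{prop}[\cite{UY}, see also \cite{Pop}]\label{reg}
Let $K$ be a Hermitian metric on $E$. If $\Pi\in L^2_1(\End E)$ satisfies $\Pi=\Pi^2=\Pi^{*_K}$ and $(1-\Pi)\bp\Pi=0$, then $\Pi=\Pi^K_{\mathcal S}$ almost everywhere for a saturated coherent subsheaf $\mathcal S\subset E$.
\end{prop}

Let $\tau$ be the infimum in Theorem \ref{slope}. By (\ref{easy}), $\tau\ge c\,\mu_U(E,\omega)$. The next lemma is the usual conformal change (\cite{Kob}), which also appears in \cite{LZZ}. It is what allows us to work in $L^1$.

\begin{lem}\label{conf}
Every Hermitian metric $H$ on $E$ satisfies $\lambda_{mU}(H)\ge\tau$.
\end{lem}

\begin{proof}
The operator $\Delta=\sqrt{-1}\Lambda_\omega\partial\bp$ on functions has index zero, and its kernel consists of the constants. As $\omega$ is Gauduchon, its image consists of the functions with integral zero. Given a smooth $g\ge\lambda_U(H)$ with average $\bar g$, solve $\Delta u=g-\bar g$. Then $R_{e^uH}=R_H-\Delta u\le\bar g$, so $\tau\le\bar g$. Now let $g$ tend uniformly to $\lambda_U(H)$.
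\end{proof}

Fix $t<\tau$ and a metric $K$ on $E$, and put $A=R_K-t$. In the rest of this section, adjoints, Hilbert-Schmidt norms and inequalities between Hermitian endomorphisms refer to $K$. For Hermitian $u,v$ we write $(u,v)=\int_M\tr(uv)$. Let $D=\partial+\bp$ be the Chern connection of $K$ on $\End E$, and let $D_1,\dots,D_n$ be the covariant derivatives along a unitary frame of $T^{1,0}M$.

A smooth positive Hermitian endomorphism $h$ defines the metric $H=Kh:=K(h\,\cdot\,,\cdot)$. Set
\[
N(h)=h(R_H-t).
\]
Then $K(N(h)\xi,\xi)=H((R_H-t)\xi,\xi)$, so $N(h)$ is Hermitian. From $F_H=F_K+\bp(h^{-1}\partial h)$ we get
\begin{equation}\label{N}
N(h)=hA+\sqrt{-1}\Lambda_\omega\bp\partial h+Q(h),\qquad Q(h)=\sum_{a=1}^n(D_ah)^*h^{-1}D_ah.
\end{equation}
The first two terms are linear in $h$. For the third, we have
\[
K\big((D_ah)^*h^{-1}(D_ah)\xi,\xi\big)=\max_\eta\big\{2\operatorname{Re}K((D_ah)\xi,\eta)-K(h\eta,\eta)\big\},
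\]
which is a maximum of linear functions of $h$. Hence $N$ is convex:
\begin{equation}\label{convex}
N(sh_1+(1-s)h_2)\le sN(h_1)+(1-s)N(h_2),\qquad0\le s\le1.
\end{equation}

\begin{lem}\label{sep}
There is a measurable Hermitian endomorphism $P\ge0$ with $\|P\|_{L^\infty}=1$ such that
\begin{equation}\label{P}
(P,N(h))\ge0\qquad\text{for all smooth }h>0.
\end{equation}
\end{lem}

\begin{proof}
In the real Banach space of integrable Hermitian endomorphisms, consider
\[
\mathcal C=\{f\mid f\ge N(h)\text{ almost everywhere, for some smooth }h\ge1\}.
\]
This set is convex by (\ref{convex}). If $f\ge N(h)$ and $h\ge1$, then $N(h)\le|f|\,h$, which means $\lambda_U(Kh)\le t+|f|$. Lemma \ref{conf} now gives
\[
\|f\|_{L^1}\ge(\tau-t)\Vol(M,\omega)>0.
\]
Thus $\mathcal C$ misses an open ball about $0$. By the Hahn-Banach theorem there is a Hermitian $P$ with $\|P\|_{L^\infty}=1$ and $(P,f)\ge0$ for all $f\in\mathcal C$. Since $\mathcal C$ is stable under the addition of nonnegative endomorphisms, $P\ge0$. Since $N$ is homogeneous of degree one, (\ref{P}) extends from $h\ge1$ to all $h>0$.
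\end{proof}

Note that $0\le P\le1$. Let $\square=\frac12D^*D$, so that $(\square v,v)=\frac12\|Dv\|^2=\|\partial v\|^2$ for Hermitian $v$. This operator has the same principal part as $\sqrt{-1}\Lambda_\omega\bp\partial$. Therefore
\begin{equation}\label{N2}
N(h)=\square h+Bh+Q(h),
\end{equation}
where $B$ is a linear differential operator of order at most one with smooth coefficients.

\begin{lem}\label{sob}
$P\in L^2_1$.
\end{lem}

\begin{proof}
For $s>0$ put $v=e^{-s\square}P$. This is smooth and Hermitian, and $|v|\le1$ by the maximum principle. Expanding $P$ in eigensections of $\square$ and using $xe^{-sx}\ge xe^{-2sx}$ for $x\ge0$, we find
\[
(P,\square v)\ge(v,\square v)=\|\partial v\|^2.
\]
Take $h=3-v\ge2$. Then $\square h=-\square v$ and $\tr(PQ(h))\le\tr Q(h)\le\frac12|\partial v|^2$. So (\ref{P}) and (\ref{N2}) yield
\[
0\le-\|\partial v\|^2+C(1+\|\partial v\|)+\tfrac12\|\partial v\|^2,
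\]
with $C$ independent of $s$. Hence $v$ stays bounded in $L^2_1$ as $s\to0$, while $v\to P$ in $L^2$.
\end{proof}

\begin{lem}\label{test}
For $\delta>0$, the endomorphism $\Pi_\delta=P(P+\delta)^{-1}$ lies in $L^2_1$ and satisfies
\begin{equation}\label{key}
\|\partial\Pi_\delta\|^2+\frac1\delta\|P^{1/2}\partial\Pi_\delta\|^2\le(\Pi_\delta,A).
\end{equation}
\end{lem}

\begin{proof}
For smooth $h>0$ we have
\[
\tr(R_{Kh}-t)=\tr A-\Delta\log\det h,\qquad\tr N(h)=\tr(hA)-\Delta\tr h+\tr Q(h).
\]
Subtracting and integrating gives
\begin{equation}\label{trace}
\int_M\tr\big((1-h)(R_{Kh}-t)\big)=(1-h,A)-\int_M\tr Q(h).
\end{equation}

By mollifying in local unitary frames and using a partition of unity, choose smooth $P_j$ with $0\le P_j\le1$ which converge to $P$ in $L^2_1$ and almost everywhere. Put $h_j=\delta(P_j+\delta)^{-1}$. Then $P_jh_j=\delta(1-h_j)$ and $h_j^{-1}=1+P_j/\delta$, so (\ref{trace}) reads
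\begin{equation}\label{keyj}
\frac1\delta(P_j,N(h_j))=(1-h_j,A)-\|\partial h_j\|^2-\frac1\delta\|P_j^{1/2}\partial h_j\|^2.
\end{equation}

Let $j\to\infty$ with $\delta$ fixed. The endomorphisms $h_j^{\pm1}$ and $P_j^{1/2}$ converge boundedly almost everywhere, and $Dh_j=-\delta^{-1}h_j(DP_j)h_j$. Thus $h_j\to1-\Pi_\delta$ strongly in $L^2_1$, and $Q(h_j)$ converges in $L^1$. It follows that
\[
|(P-P_j,\square h_j+Bh_j)|\le C\|P-P_j\|_{L^2_1}\|h_j\|_{L^2_1}\to0,
\]
and that $(P-P_j,Q(h_j))\to0$ by dominated convergence. In view of (\ref{P}), the left side of (\ref{keyj}) has nonnegative lower limit. Passing to the limit on the right side gives (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{slope} and \ref{main}]
As $\delta\to0$, $\Pi_\delta$ converges pointwise and boundedly to the orthogonal projection $\Pi$ onto the image of $P$. The right side of (\ref{key}) is bounded. Hence $\Pi\in L^2_1$, $\Pi_\delta\rightharpoonup\Pi$ weakly in $L^2_1$, and
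\begin{equation}\label{limit}
P^{1/2}\partial\Pi=0,\qquad\|\bp\Pi\|^2=\|\partial\Pi\|^2\le(\Pi,A).
\end{equation}
Since $P^{1/2}$ and $\Pi$ have the same kernel, $\Pi\,\partial\Pi=0$. Taking adjoints and differentiating $\Pi^2=\Pi$, we obtain $(1-\Pi)\bp\Pi=(\bp\Pi)\Pi=0$. By Proposition \ref{reg}, $\Pi=\Pi^K_{\mathcal S}$ for a saturated subsheaf $\mathcal S$, which has positive rank because $P\ne0$. Now (\ref{CW}) and (\ref{limit}) give
\[
2\pi\deg_\omega\mathcal S-t\rank(\mathcal S)\Vol(M,\omega)=(\Pi,A)-\|\bp\Pi\|^2\ge0.
\]
So $c\,\mu_U(E,\omega)\ge t$. As $t<\tau$ was arbitrary, $c\,\mu_U(E,\omega)=\tau$. The formula for $\mu_L$ is this one applied to $E^*$, since the dual metric has mean curvature $-R_H^{\,T}$. This proves Theorem \ref{slope}.

Replacing $\omega$ by $\tilde\omega$ multiplies $R_H$ by a positive function. Since $M$ is compact, Theorem \ref{main} follows.
\end{proof}

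\section{Convergence to the Harder-Narasimhan projection}

In this section we deduce Theorem \ref{Lp} from Theorem \ref{slope}, applied to the exterior powers of $E$. The link is a maximum principle argument. It shows that, up to $O(\vps)$, no metric has a better upper bound for its mean curvature than a solution of (\ref{eq}). For a related comparison principle see \cite{WYY}. Partial sums of eigenvalues are studied along the flow in \cite{CLZZ}.

\begin{lem}\label{max}
Let $K$, $H=Kh$ and $G=Kg$ be Hermitian metrics on a holomorphic vector bundle over $M$. Suppose that $R_H=a-\vps\log h$, $R_G\le t$ and $b^{-1}\le g\le b$, where $a,t\in\mathbb R$ and $\vps,b>0$ are constants. Then
\[
R_H\le t+2\vps\log b.
\]
\end{lem}

\begin{proof}
Let $m$ be the largest constant with $H\ge mG$ on $M$. At some point $x$ there is a vector $\xi$ with $|\xi|_H=1$ and $h\xi=mg\xi$. Extend it to a local holomorphic section with $D_H\xi(x)=0$. The function $|\xi|_H^2-m|\xi|_G^2$ has a minimum at $x$. At that point the Bochner formula gives
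\[
0\le\Delta\big(|\xi|_H^2-m|\xi|_G^2\big)\le-H(R_H\xi,\xi)+mG(R_G\xi,\xi)\le-H(R_H\xi,\xi)+t.
\]
Also $H(h\xi,\xi)=m^2|g\xi|_K^2\le m^2b\,|\xi|_G^2=mb$. As $h$ is $H$-selfadjoint, Jensen's inequality gives $H((\log h)\xi,\xi)\le\log(mb)$. Hence $a-\vps\log(mb)\le t$. On the other hand $h\ge m/b$ everywhere, so
\[
R_H\le a-\vps\log(m/b)\le t+2\vps\log b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
Let $\lambda_1^\vps\ge\cdots\ge\lambda_r^\vps$ be the eigenvalues of $R_{H_\vps}$. By (\ref{eq}), its eigenspaces are those of $h_\vps=K^{-1}H_\vps$, so they are orthogonal for both $K$ and $H_\vps$. The metrics induced on $\wedge^kE$ and $E^*$, which we denote by the same letters, satisfy (\ref{eq}) with $k\lambda$ and $-\lambda$ in place of $\lambda$. Lemma \ref{max} with $G=K$, applied to $E$ and $E^*$, shows that $|R_{H_\vps}|_K$ is uniformly bounded.

\smallskip
\emph{Step 1. The eigenvalues.} Put $\sigma_0=0$ and $\sigma_k=c\,\mu_U(\wedge^kE,\omega)$. The largest eigenvalue of the mean curvature of $\wedge^kE$ is $s_k^\vps=\lambda_1^\vps+\cdots+\lambda_k^\vps$. For every $t>\sigma_k$, Theorem \ref{slope} provides a metric $G$ on $\wedge^kE$ with $R_G\le t$. Therefore Lemma \ref{max} gives
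\[
\limsup_{\vps\to0}\,\sup_Ms_k^\vps\le\sigma_k.
\]
By (\ref{easy}), the average of $s_k^\vps$ is at least $\sigma_k$. Hence $s_k^\vps\to\sigma_k$ in $L^1$, and so
\[
\lambda_k^\vps\to\nu_k:=\sigma_k-\sigma_{k-1}\quad\text{in }L^1,\qquad\nu_1\ge\cdots\ge\nu_r.
\]
Take any sequence $\vps\to0$. After passing to a subsequence, the eigenvalues converge almost everywhere.

\smallskip
\emph{Step 2. The eigenspaces.} Suppose that $\nu_k>\nu_{k+1}$. Let $\mathcal L\subset\wedge^kE$ be a saturated subsheaf with $c\,\mu_\omega(\mathcal L)=\sigma_k$. It is a subbundle outside an analytic set $Z$ of codimension at least two. Working on $\wedge^kE$, put
\[
\phi_\vps=\tr\big(\Pi_{\mathcal L}^{H_\vps}(s_k^\vps-R_{H_\vps})\big)\ge0.
\]
By (\ref{CW}), $\int_M\phi_\vps\le\rank(\mathcal L)\int_M(s_k^\vps-\sigma_k)\to0$. So $\phi_\vps\to0$ almost everywhere along a further subsequence.

Fix $x\notin Z$ at which all these limits hold. For small $\vps$, the first $k$ eigenvectors of $R_{H_\vps}$ span a well-defined subspace $U_k^\vps\subset E_x$. Write a nonzero $\xi\in\mathcal L|_x$ as $\xi'+\xi''$, with $\xi'$ in the line $\wedge^kU_k^\vps$ and $\xi''$ orthogonal to it. This line is the eigenspace of the \emph{smallest} eigenvalue of $\wedge^kh_\vps$, which gives the first inequality in
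\[
\frac{|\xi''|_K^2}{|\xi|_K^2}\le\frac{|\xi''|_{H_\vps}^2}{|\xi|_{H_\vps}^2}\le\frac{\phi_\vps}{\lambda_k^\vps-\lambda_{k+1}^\vps}\longrightarrow0.
\]
For the second inequality, compute $\phi_\vps$ in an $H_\vps$-orthonormal basis of $\mathcal L|_x$ containing a multiple of $\xi$.

Thus $\wedge^kU_k^\vps\to\mathbb C\xi$ for every nonzero $\xi\in\mathcal L|_x$. It follows that $\mathcal L$ has rank one. Since the Pl\"ucker embedding is closed, $\mathcal L|_x$ is spanned by a decomposable vector for almost every, hence every, $x\notin Z$. The saturated subsheaf
\[
\mathcal S_k=\ker\big(E\to\mathcal Hom(\mathcal L,\wedge^{k+1}E)\big),\qquad e\mapsto e\wedge(\cdot),
\]
is therefore a rank $k$ subbundle off $Z$, with $\wedge^k\mathcal S_k=\mathcal L$ there. Consequently
\begin{equation}\label{Sk}
c\deg_\omega\mathcal S_k=\sigma_k,\qquad U_k^\vps\to\mathcal S_k|_x\quad\text{for almost every }x.
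\end{equation}
The same is true for $\mathcal S_0=0$ and $\mathcal S_r=E$.

\smallskip
\emph{Step 3. The filtration.} Let $0=k_0<\cdots<k_l=r$ consist of $0$, $r$ and the indices $k$ with $\nu_k>\nu_{k+1}$. The sheaves $\mathcal S_{k_\alpha}$ are nested, because they are saturated and the spaces $U^\vps_{k_\alpha}$ are nested. Let $\mathcal S_{k_{\alpha-1}}\subset\mathcal F\subset\mathcal S_{k_\alpha}$ be a subsheaf of rank $j$. Since $\det\mathcal F$ injects into $\wedge^jE$, we have
\[
c\deg_\omega(\mathcal F/\mathcal S_{k_{\alpha-1}})\le\sigma_j-\sigma_{k_{\alpha-1}}=(j-k_{\alpha-1})\,\nu_{k_\alpha},
\]
with equality for $\mathcal F=\mathcal S_{k_\alpha}$. So $\mathcal S_{k_\alpha}/\mathcal S_{k_{\alpha-1}}$ is torsion-free and semistable of slope $\nu_{k_\alpha}/c$. These slopes decrease strictly, and therefore $\mathcal S_{k_\alpha}=\mathcal E_\alpha$.

By Step 1 and (\ref{Sk}), $R_{H_\vps}\to c\,\Phi_\omega^{HN}(E,K)$ almost everywhere along the subsequence. By the uniform bound, the convergence holds in every $L^p$. As the initial sequence was arbitrary, the theorem follows.
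\end{proof}

\section{Very free curves and rational connectedness}

From Section 2 we now need only (\ref{easy}) and Lemma \ref{conf}. We first recall some facts about a projective manifold $M$ of dimension $n\ge2$. A rational curve $f:\mathbb P^1\to M$ is called very free if $f^*T^{1,0}M$ is a sum of line bundles of positive degree.

\begin{enumerate}
\item[(a)] If no invertible subsheaf of $\Omega_M^p$, $1\le p\le n$, is pseudoeffective, then $M$ is rationally connected (\cite[Criterion 1.1]{CDP}).
\item[(b)] If $M$ is rationally connected, it contains an embedded very free curve. For $n\ge3$ see \cite[II.3 and IV.3]{Kol}. For $n=2$, $M$ is rational, hence an iterated blow-up of $\mathbb P^2$ or of a Hirzebruch surface. There one takes a line, or a section of positive self-intersection, which avoids the centres.
\item[(c)] A very free curve $f$ belongs to a holomorphic family $(f_s)_{s\in S}$ over a ball $S$, with $f_0=f$, whose evaluation map $e:\mathbb P^1\times S\to M$ is a submersion (\cite[II.3]{Kol}).
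\end{enumerate}

Averaging the family in (c) will produce the base metric. That movable curve classes are limits of balanced classes was shown in general by Toma (\cite{Tom}).

\begin{proof}[Proof of Theorem \ref{RC}]
For $n=1$ both conditions say that $M=\mathbb P^1$, so let $n\ge2$.

Suppose that $T^{1,0}M$ has positive $\omega$-mean curvature, where we may take $\omega$ Gauduchon. We argue as in \cite{Yang,LZZ}. Each $\Omega_M^p$ with $1\le p\le n$ has negative mean curvature. By (\ref{easy}), its invertible subsheaves have negative degree, so none is pseudoeffective. In particular $H^0(M,\Omega_M^2)=0$, and the K\"ahler manifold $M$ is projective by Kodaira's theorem (\cite{Kod}). By (a), it is rationally connected.

Conversely, let $M$ be projective and rationally connected, and let $\omega_0$ be a K\"ahler metric. Take $f$ and $(f_s)$ from (b) and (c). The bundle $f^*T^{1,0}M$ has a metric of positive curvature. Since $f$ is an embedding, this metric extends to a smooth metric $H$ on $T^{1,0}M$. After shrinking $S$, there is $a>0$ such that
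\begin{equation}\label{curve}
f_s^*\big(\sqrt{-1}F_H-a\,\omega_0\Id\big)\ge0\qquad\text{for all }s\in S.
\end{equation}

Let $\rho\ge0$ be a smooth compactly supported top-degree form on $S$ with integral $1$. Integration along the fibres of $e$ gives a smooth closed real $(n-1,n-1)$-form $\Theta=e_*\mathrm{pr}_S^*\rho$ on $M$. It satisfies
\[
\int_M\beta\wedge\Theta=\int_S\Big(\int_{\mathbb P^1}f_s^*\beta\Big)\rho
\]
for every smooth $(1,1)$-form $\beta$. Hence $\Theta\ge0$ and $\int_M\omega_0\wedge\Theta>0$. Take $\beta=H((\sqrt{-1}F_H-a\omega_0)\xi,\xi)$ for arbitrary smooth sections $\xi$ of $T^{1,0}M$. Then (\ref{curve}) gives the pointwise inequality
\[
\sqrt{-1}F_H\wedge\Theta\ge a\,(\omega_0\wedge\Theta)\Id.
\]

Every strictly positive $(n-1,n-1)$-form is the $(n-1)$-th power of a Hermitian metric (\cite{Mic}). So for $\delta>0$ we may define $\omega$ by
\[
\frac{\omega^{n-1}}{(n-1)!}=\Theta+\delta\omega_0^{n-1}.
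\]
The right side is closed, so $\omega$ is Gauduchon. With $C$ independent of $\delta$, we have
\[
R_H\frac{\omega^n}{n!}=\sqrt{-1}F_H\wedge(\Theta+\delta\omega_0^{n-1})\ge\big(a\,\omega_0\wedge\Theta-C\delta\,\omega_0^n\big)\Id.
\]
Thus $\lambda_{mL}(H)>0$ for small $\delta$. By Lemma \ref{conf}, applied to the dual bundle, $T^{1,0}M$ has a metric of positive $\omega$-mean curvature.
\end{proof}

\end{document}
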